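\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\diff}{\mathrm d}
\newcommand{\Relint}{\operatorname{Relint}}
\newcommand{\noninv}{\mathrm{ni}}

\title[Non-dicritical toric and toroidal foliations]{A short proof of the non-dicriticality criterion for toric and toroidal foliations}
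\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chang and Chen characterized non-dicritical toric and toroidal foliations by a condition on cones. They deduced that the toric foliated minimal model program preserves non-dicritical and F-dlt singularities. We give short proofs of both theorems. Their induction over towers of blow-ups is replaced by one computation with logarithmic forms at a general point of a divisor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The minimal model program has been extended to several classes of foliations, among them foliations on surfaces and threefolds and foliations with algebraic leaves (see \cite{Bru15,CS21,ACSS21} and the survey \cite{CS26}).

Toric foliations provide a test case in every rank and dimension. Contractions and flips are supplied by toric Mori theory, so the problem is to control the singularities. The delicate property is non-dicriticality, which is not defined by discrepancies. Foliations with canonical singularities were treated by Spicer in corank one \cite[Section 10]{Spi20} and by Wang \cite{Wan23}. The general case is due to Chang and Chen \cite{CC23}.

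The purpose of this paper is to simplify the proofs of their main results. The first is the following criterion \cite[Theorem 1.1 and Proposition 4.28]{CC23}. Here $\Sigma$ is a fan in $N\otimes\bR$, and $\cF_W$ is the toric foliation on $X_\Sigma$ attached to a complex subspace $W\subseteq N\otimes\bC$.

\begin{theorem}[{$=$ Theorems~\ref{toric} and \ref{toroidal}}]\label{main}
The foliation $\cF_W$ is non-dicritical if and only if every cone $\sigma\in\Sigma$ satisfies
\begin{equation}\tag{$\dagger$}
\Relint(\sigma)\cap W\cap N\neq\emptyset\quad\Longrightarrow\quad\sigma\subseteq W.
\end{equation}
More generally, a toroidal foliation is non-dicritical if and only if all its local models $(\sigma,W)$ satisfy $(\dagger)$.
\end{theorem}

The difficulty is that non-dicriticality concerns all divisors over $X_\Sigma$, and most of them are not toric. In \cite{CC23}, a divisor is reached by a toric resolution followed by a tower of blow-ups given by Zariski's lemma. To carry $(\dagger)$ up the tower, the authors introduce toroidal foliations and extended complexes, and they put the foliation and an arbitrary center into a simultaneous normal form. All of this is used even for the toric statement.

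We work directly at a general point of a non-invariant divisor $E=\{t=0\}$. There the characters have the form $\chi^m=t^{\langle m,v\rangle}e^{g_m}$, and we may assume that $\partial/\partial t$ is tangent to the foliation. This gives
\[
\langle m,v\rangle+t\,\frac{\partial g_m}{\partial t}=0\qquad\text{for all } m\in W^\perp .
\]
Hence $v\in W$, and these $g_m$ do not depend on $t$. Under $(\dagger)$ they come from $X_\Sigma$, so their restrictions to $E$ bound the dimension of the center from below. For the converse we blow up one smooth subvariety of one toric divisor. The whole proof for toric foliations is in Section~\ref{sec:toric}. Section~\ref{sec:toroidal} reads the same proof in formal coordinates.

The same expression for $\chi^m$ also bounds all discrepancies. Together with a convexity argument that covers the three types of extremal contraction at once, this gives the second result \cite[Theorem 1.7]{CC23}.

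\begin{theorem}[{cf. Theorem~\ref{mmp}}]
Let $X_\Sigma$ be complete and $\bQ$-factorial, and let $D\geq0$ be a torus invariant $\bR$-divisor such that $(\cF_W,D)$ is log canonical. Then the contractions and flips of the $(K_{\cF_W}+D)$-minimal model program exist, the birational steps preserve log canonicity, and the program terminates. Every step, including a contraction of fiber type, preserves non-dicriticality and the F-dlt property.
\end{theorem}

We use the definitions of \cite{CC23} but none of its results. Several ideas come from earlier work. The subvariety blown up in Lemma~\ref{cut} is chosen as in \cite[Section 4.4]{CC23}; we observe that tangent spaces suffice to justify the choice. The device of discarding the rays contained in $W$, used in Sections~\ref{sec:sing} and \ref{sec:mmp}, is also from \cite{CC23}. In corank one, the link between dicriticality and non-negative integral relations among residues is classical; see Cano and Corral \cite[Sections 2 and 3]{CaCo20}. Lemma~\ref{logforms} adapts the usual proof, by logarithmic forms, that toric pairs are log canonical. For a general criterion for log canonicity of locally free foliations on manifolds, proved by induction over blow-ups, see \cite{BS26}.

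\section{Preliminaries}

All varieties are defined over $\bC$, and points are closed unless they are called generic.

\subsection{Basics on foliations}
A \emph{foliation} on a normal variety $X$ of dimension $n$ is a saturated subsheaf $\cF\subseteq\cT_X$ closed under the Lie bracket. We write $r$ for its rank and $c=n-r$ for its corank.

A \emph{divisor over} $X$ is a prime divisor $E$ on a normal variety $Y$ with a birational morphism $\pi\colon Y\to X$. We do not require $\pi$ to be proper; by Nagata's compactification theorem this makes no difference. The \emph{center} $c_X(E)$ is the closure of $\pi(E)$. The induced foliation on $Y$ is always denoted by $\cG$.

We call $y\in E$ \emph{regular} if $Y$ and $E$ are smooth at $y$ and $\cG$ is a subbundle of $\cT_Y$ near $y$. A general point of $E$ is regular, since $Y$ is normal and $\cT_Y/\cG$ is torsion-free. The divisor $E$ is \emph{invariant} if the sections of $\cG$ preserve its ideal. Thus $E$ is non-invariant if and only if the fiber $\cG(y)$ is not contained in $T_yE$ at some regular point, or equivalently at a general one. We put $\iota(E)=0$ if $E$ is invariant and $\iota(E)=1$ otherwise.

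\begin{definition}[\cite{CC23}]
The foliation $\cF$ is \emph{non-dicritical} if $\dim c_X(E)\geq c$ for every non-invariant divisor $E$ over $X$. Otherwise it is \emph{dicritical}.
\end{definition}

\subsection{Basics on toric varieties}\label{sec:basics}
Our reference is \cite{CLS11}. Let $N$ be a lattice of rank $n$ with dual $M$, and write $N_\bC=N\otimes\bC$, and so on. A cone $\sigma$ of a fan $\Sigma$ determines an affine chart $U_\sigma$, an orbit $O_\sigma$, and a distinguished point $\gamma_\sigma\in O_\sigma$. A ray $\rho$ has primitive generator $v_\rho$ and determines a prime divisor $D_\rho$. We use three standard facts.

\begin{enumerate}
\item[(T1)] For $m\in\sigma^\vee\cap M$, the character $\chi^m$ is a unit on $U_\sigma$ if $m\in\sigma^\perp$, and vanishes on $O_\sigma$ otherwise. A vector $v$ lies in $\Relint(\sigma)$ if and only if $\langle m,v\rangle=0$ for all $m$ of the first kind and $\langle m,v\rangle>0$ for all $m$ of the second kind.

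\item[(T2)] Let $v\in\Relint(\sigma)\cap N$ be primitive and $\rho=\bR_{\geq0}v$. Then $E_v:=O_\rho$ is a divisor on $U_\rho\cong\bA^1\times(\bC^*)^{n-1}$. The birational morphism $U_\rho\to U_\sigma$ restricts to a surjection of tori $E_v\to O_\sigma$, whose differential is $N_\bC/\bC v\to N_\bC/\bC\sigma$.

\item[(T3)] For an $\bR$-Cartier divisor $L=\sum l_\rho D_\rho$, let $\psi_L$ be the function that is linear on each cone and has $\psi_L(v_\rho)=l_\rho$. Then $E_v$ has coefficient $\psi_L(v)$ in the pullback of $L$. (The support function in \cite{CLS11} is $-\psi_L$.)
\end{enumerate}

\section{Toric foliations}\label{sec:toric}

For $w\in N_\bC$, let $\delta_w$ be the vector field with $\delta_w(\chi^m)=\langle m,w\rangle\chi^m$. For $m\in M$, put $\omega_m=\diff\chi^m/\chi^m$, and extend linearly to $m\in M_\bC$. These fields and forms trivialize the tangent and cotangent bundles of the torus, and $\omega_m(\delta_w)=\langle m,w\rangle$.

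A foliation is determined by its restriction to a dense open set. So a torus invariant foliation on $X_\Sigma$ is determined by its fiber $W\subseteq N_\bC$ at the identity, and we denote it by $\cF_W$. On the torus, it is spanned by the $\delta_w$ with $w\in W$ and cut out by the $\omega_m$ with $m\in W^\perp$. Note that $\dim W^\perp=c$.

\subsection{Local generators}
The generators in the next proof are those of Pang \cite{Pan15}.

\begin{lemma}\label{generators}
Let $v\in N$ be primitive. Then every point $y\in E_v$ is regular for $\cF_W$, and the following hold:
\begin{enumerate}
\item $\cF_W(y)\nsubseteq T_yE_v$ if and only if $v\in W$.
\item $\cF_W(y)\cap T_yE_v=(W+\bC v)/\bC v$.
\item If $w_1,\ldots,w_r$ is a basis of $W$, then the section $\delta_{w_1}\wedge\cdots\wedge\delta_{w_r}$ of $\det\cF_W$ vanishes to order $\iota(E_v)$ along $E_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
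Complete $v$ to a basis of $N$. In the dual coordinates $t,x_2,\ldots,x_n$ we have $E_v=\{t=0\}$ and $\delta_v=t\,\partial/\partial t$. The map $w\mapsto\delta_w(y)$ is the projection $N_\bC\to N_\bC/\bC v=T_yE_v$. If $v\notin W$, then $\delta_{w_1},\ldots,\delta_{w_r}$ are independent at $y$. If $v\in W$, we may take $w_1=v$, and then $\partial/\partial t,\delta_{w_2},\ldots,\delta_{w_r}$ are independent at $y$. In each case the listed fields form a local basis of $\cF_W$, and all the assertions follow.
\end{proof}

\subsection{A test for dicriticality}
The following lemma holds for any foliation. It applies when the fibers of a non-invariant divisor over its center are not tangent to the foliation.

\begin{lemma}\label{cut}
Let $\cF$ be a foliation on a normal variety $X$, and let $E\subseteq Y$ be a divisor over $X$ with center $Z$. Let $y\in E$ be a regular point such that $Z$ is smooth at $x=\pi(y)$ and $T_yE\to T_xZ$ is surjective, with kernel $P$. If
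\[
\cG(y)\nsubseteq T_yE\qquad\text{and}\qquad P\nsubseteq\cG(y),
\]
then $\cF$ is dicritical on every Zariski neighborhood of $x$.
\end{lemma}

\begin{proof}
The space $Q=T_yY/\cG(y)$ has dimension $c$. By assumption, $T_yE$ maps onto $Q$ and $P$ has non-zero image in $Q$. Hence there is a subspace $V$ with $P\subseteq V\subseteq T_yE$ that maps onto $Q$ and has $\dim V/P\leq c-1$. Choose a subvariety $Z'\subseteq Z$ that is smooth at $x$ with tangent space $V/P$. Since $E\to Z$ is smooth at $y$, the preimage $S\subseteq E$ of $Z'$ is smooth at $y$, and $T_yS=V$.

Shrink $Y$ around $y$ so that $Y$ and $S$ are smooth and irreducible, and $\cG$ is cut out by $c$ pointwise independent $1$-forms. Let $b\colon Y'\to Y$ be the blow-up along $S$, let $E'=b^{-1}(S)$, and let $y'\in E'$ lie over $y$. As $E'$ is a projective bundle over $S$, the map $T_{y'}E'\to V\to Q$ is surjective. In other words, the pullbacks of the $c$ forms are independent on $T_{y'}E'$. They therefore cut out the induced foliation near $y'$, and it is transverse to $E'$ there. So $E'$ is non-invariant. Its center on $X$ is $Z'$, which contains $x$ and has dimension at most $c-1$.
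\end{proof}

\subsection{Non-dicritical singularities}

\begin{theorem}\label{toric}
The foliation $\cF_W$ on $X=X_\Sigma$ is non-dicritical if and only if $(\sigma,W)$ satisfies $(\dagger)$ for all $\sigma\in\Sigma$. If $(\dagger)$ fails for $\sigma$, then $\cF_W$ is dicritical on every Zariski open set that meets $O_\sigma$.
\end{theorem}

\begin{proof}
(Only if part) Suppose that $\sigma\nsubseteq W$ and $v\in\Relint(\sigma)\cap W\cap N$. Then $v\neq0$, and we may take $v$ primitive. Let $y$ be any point of $E_v$. By Lemma~\ref{generators}, $\cF_W(y)$ is not contained in $T_yE_v$ and meets it in $W/\bC v$. By (T2), the kernel of the differential of $E_v\to O_\sigma$ is $\bC\sigma/\bC v$, which is not contained in $W/\bC v$. So Lemma~\ref{cut} applies. Since $E_v$ maps onto $O_\sigma$, this also proves the last assertion.

(If part) Let $E\subseteq Y$ be a non-invariant divisor over $X$ with center $Z$. Let $y\in E$ be general, and let $O_\sigma$ be the orbit containing $x=\pi(y)$. The flow of a section of $\cG$ transverse to $E$ gives holomorphic coordinates $t,s_2,\ldots,s_n$ at $y$ such that $E=\{t=0\}$ and $\partial/\partial t$ is a section of $\cG$.

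Since $y$ is general, the characters have no zeros or poles near $y$ outside $E$. Choosing logarithms for a basis of $M$, we obtain $v\in N$ and holomorphic germs $g_m$, linear in $m$, such that
\begin{equation}\label{key}
\pi^*\chi^m=t^{\langle m,v\rangle}e^{g_m}\quad(m\in M),
\qquad
\pi^*\omega_m=\langle m,v\rangle\frac{\diff t}{t}+\diff g_m\quad(m\in M_\bC).
\end{equation}
As $x\in O_\sigma$, the first formula and (T1) show that $v\in\Relint(\sigma)$.

For $m\in W^\perp$, the form $\pi^*\omega_m$ annihilates $\partial/\partial t$, that is,
\[
\langle m,v\rangle+t\,\frac{\partial g_m}{\partial t}=0 .
\]
Setting $t=0$ gives $\langle m,v\rangle=0$, and then $g_m$ is independent of $t$. In particular $v\in W$, so $\sigma\subseteq W$ by $(\dagger)$.

Let $m_1,\ldots,m_c$ be a basis of $W^\perp$ and put $g=(g_{m_1},\ldots,g_{m_c})$. The forms $\diff g_{m_i}=\pi^*\omega_{m_i}$ are generically independent, so $g$ has generic rank $c$. Since $g$ is independent of $t$, its restriction to $E$ also has generic rank $c$.

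On the other hand, $\sigma\subseteq W$ implies that each $m_i$ is a complex linear combination of elements $m\in\sigma^\perp\cap M$. For such $m$, the character $\chi^m$ is a unit at $x$, and $g_m$ is the pullback of a branch of $\log\chi^m$. Thus $g$ factors through $\pi$, and $g|_E$ factors through $Z$. We conclude that $\dim Z\geq c$.
\end{proof}

\section{Toroidal foliations}\label{sec:toroidal}

\subsection{Local models}

\begin{definition}
Let $X$ be a normal variety and $\Xi$ a reduced divisor with normal components. A foliation $\cF$ on $X$ is \emph{toroidal} with boundary $\Xi$ if every $x\in X$ has a \emph{local model}. This is a pair $(\sigma,W)$ together with an isomorphism $\widehat\cO_{X,x}\cong\widehat\cO_{U_\sigma,\gamma_\sigma}$ that identifies the ideal of $\Xi$ with that of the toric boundary, and the completion of $\cF$ with that of $\cF_W$, as modules of derivations.
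\end{definition}

A toric foliation is toroidal, with local model $(\sigma,W)$ at each point of $O_\sigma$.

\begin{remark}
These are the strict toroidal foliations of \cite{CC23}, the class for which the extended complex is defined there. That complex consists of the cones $\sigma$ of the local models, each equipped with the real span of $\sigma\cap W\cap N$. This span contains the same lattice points of $\sigma$ as $W$ does. Hence the condition $(\dagger)$ for the extended complex says precisely that the local models satisfy $(\dagger)$.
\end{remark}

\begin{lemma}\label{formal}
Let $\cF$ be toroidal, $E\subseteq Y$ a divisor over $X$, and $y\in E$ a general point. Let $t$ be an equation of $E$ in $B=\widehat\cO_{Y,y}$, and let $(\sigma,W)$ be a local model at $x=\pi(y)$. Then \eqref{key} holds with $v\in\Relint(\sigma)\cap N$ and $g_m\in B$. Over the fraction field of $B$, the map $m\mapsto\pi^*\omega_m$ sends a basis of $M_\bC$ to a basis of $1$-forms, and the $\pi^*\omega_m$ with $m\in W^\perp$ cut out $\cG$.
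\end{lemma}

\begin{proof}
For $m\in\sigma^\vee\cap M$, the ideal $(\chi^m)$ contains a power of the ideal of the toric boundary. Near the general point $y$ we have $\pi^{-1}(\Xi)\subseteq E$. Hence $\pi^*\chi^m$ divides a power of $t$ in $B$, so it is a power of $t$ times a unit. This gives \eqref{key}, because $\sigma^\vee\cap M$ generates $M$ and the units of $B$ have logarithms. The homomorphism $\widehat\cO_{X,x}\to B$ is local, so $v\in\Relint(\sigma)$ by (T1).

The generic point of $\on{Spec}B$ maps to the generic point of $Y$, where $\pi$ is an isomorphism. It also maps into the torus of $U_\sigma$. The last assertion is therefore obtained by base change from the description of $\cF_W$ on the torus.
\end{proof}

We also need the standard construction of toroidal modifications (\cite[Chapter II, \S\S1--2]{KKMS73}; see also \cite[Section 1.4]{AK00}). Let $(\sigma,W)$ be a local model at $x$, with common complete local ring $\widehat\cO$. Let $\rho$ be a rational ray that meets $\Relint(\sigma)$, where $\sigma\neq\{0\}$. Then there is a birational morphism $Y\to X$ from a normal variety such that
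\begin{equation}\label{kkms}
Y\times_X\on{Spec}\widehat\cO\;\cong\;U_\rho\times_{U_\sigma}\on{Spec}\widehat\cO
\end{equation}
over $\widehat\cO$. The orbits $O_\rho$ and $O_\sigma$ correspond to a prime divisor $E\subseteq Y$ and its center. Explicitly, $Y$ is the relative spectrum of $\sum_{m\in\rho^\vee\cap M}\cO(-\Xi_m)$ over a neighborhood of $x$, where $\Xi_m$ is the Cartier divisor supported on $\Xi$ with formal equation $\chi^m$.

\subsection{Non-dicritical singularities}

\begin{theorem}\label{toroidal}
A toroidal foliation is non-dicritical if and only if all its local models satisfy $(\dagger)$.
\end{theorem}

\begin{proof}
(Only if part) Suppose that a local model $(\sigma,W)$ at $x$ has $\sigma\nsubseteq W$ and a primitive vector $v\in\Relint(\sigma)\cap W\cap N$. Take $Y$ as in \eqref{kkms} for $\rho=\bR_{\geq0}v$, and let $y\in Y$ correspond to $\gamma_\rho$. Then $\widehat\cO_{Y,y}\cong\widehat\cO_{U_\rho,\gamma_\rho}$ as $\widehat\cO$-algebras. The completions of $\cG$ and $\cF_W$ agree under this isomorphism, since both are saturated and they agree away from the boundary. The hypotheses of Lemma~\ref{cut} depend only on these completed data, and we checked them at $\gamma_\rho$ in the proof of Theorem~\ref{toric}. So the foliation is dicritical.

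(If part) Let $E$ be non-invariant with center $Z$. Take $y\in E$ general, so that $Z$ is smooth at $x=\pi(y)$, and choose $t,s_2,\ldots,s_n$ as in the proof of Theorem~\ref{toric}. By Lemma~\ref{formal}, the computation there is valid in $\bC[[t,s_2,\ldots,s_n]]$. It gives series $g_{m_1},\ldots,g_{m_c}$ that do not involve $t$, have Jacobian matrix of rank $c$, and come from $\widehat\cO_{X,x}$. Setting $t=0$ expresses them as power series in the pullbacks to $E$ of local coordinates on $Z$. The chain rule gives $\dim Z\geq c$.
\end{proof}

\section{Singularities of toric and toroidal foliated pairs}\label{sec:sing}

\subsection{Discrepancies}
A \emph{foliated pair} $(\cF,D)$ consists of a foliation and an $\bR$-divisor with $K_\cF+D$ being $\bR$-Cartier. Here $K_\cF$ is the divisor of a rational section of $\det\cF^*$, and we use the same section on all birational models. The \emph{log discrepancy} of a divisor $E$ over $X$ is
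\[
A(E,\cF,D)=\iota(E)+\on{mult}_E\bigl(K_\cG-\pi^*(K_\cF+D)\bigr).
\]
The pair is \emph{log canonical} if $A(E,\cF,D)\geq0$ for all exceptional $E$.

For a toroidal foliation, let $\Xi^{\noninv}$ be the sum of the non-invariant components of the boundary. In the toric case, $\Xi^{\noninv}=\sum_{\rho\subseteq W}D_\rho$ by Lemma~\ref{generators}.

\begin{lemma}\label{logforms}
If $\cF$ is toroidal, then $K_\cF+\Xi^{\noninv}$ is Cartier and $A(E,\cF,\Xi^{\noninv})\geq0$ for every divisor $E$ over $X$. If $\cF$ is toric, then we may take $K_\cF=-\Xi^{\noninv}$, and equality holds for the divisors $E_v$.
\end{lemma}

\begin{proof}
For a toric foliation $\cF_W$, choose $m_1,\ldots,m_r\in M_\bC$ that restrict to a basis of $W^*$. Let $\eta$ be the rational section of $\det\cF_W^*$ obtained by restricting $\omega_{m_1}\wedge\cdots\wedge\omega_{m_r}$. Its value on $\delta_{w_1}\wedge\cdots\wedge\delta_{w_r}$ is a non-zero constant. By Lemma~\ref{generators}(3), $\eta$ has order $-\iota(E_v)$ along every $E_v$. In particular its divisor is $-\Xi^{\noninv}$, and the second assertion follows.

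Now let $\cF$ be toroidal, and fix a local model at a point $x$. Invariance of a component of $\Xi$ through $x$ can be tested after completion, and duals commute with completion. So the section $\eta$ of the local model freely generates the completion of $\cO_X(K_\cF+\Xi^{\noninv})$ at $x$. Hence this sheaf is invertible at $x$, and a local generator differs from $\eta$ by a unit of $\widehat\cO_{X,x}$.

Take $x=\pi(y)$ with $y\in E$ general. Then $A(E,\cF,\Xi^{\noninv})-\iota(E)$ is the order in $t$ of $\pi^*\eta$ as a section of $\det\cG^*$. By Lemma~\ref{formal} and \eqref{key}, $\pi^*\eta$ is the restriction to $\cG$ of a form $\alpha+\frac{\diff t}{t}\wedge\beta$, where $\alpha$ and $\beta$ have no poles. So its order is at least $-1$. If $E$ is invariant, then $\diff t/t$ has no pole on $\cG$, and the order is at least $0$.
\end{proof}

Let $(\cF_W,D)$ be a \emph{toric} foliated pair, meaning that $D=\sum d_\rho D_\rho$, and put
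\[
L=-(K_{\cF_W}+D)=\sum_\rho\bigl(\iota(D_\rho)-d_\rho\bigr)D_\rho .
\]
Since $D=\Xi^{\noninv}-L$, Lemma~\ref{logforms} gives
\begin{equation}\label{disc}
A(E,\cF_W,D)\geq\on{mult}_E\pi^*L
\qquad\text{and}\qquad
A(E_v,\cF_W,D)=\psi_L(v).
\end{equation}

\subsection{Log canonical and F-dlt pairs}

\begin{definition}[\cite{CC23}]\label{fdlt}
A foliated pair $(\cF,D)$ is \emph{F-dlt} if the following hold:
\begin{enumerate}
\item The components of $D$ are non-invariant and have coefficients in $[0,1]$.
\item There is a proper birational morphism $\pi\colon Y\to X$ such that
\begin{itemize}
\item $Y$ is $\bQ$-factorial, and $\cG$ is toroidal with local models satisfying $(\dagger)$;
\item $\on{Exc}(\pi)$ is a divisor, and $\pi_*^{-1}D+\on{Exc}(\pi)$ is supported on the boundary $\Xi_Y$;
\item $A(E,\cF,D)>0$ for every $\pi$-exceptional prime divisor $E$.
\end{itemize}
\end{enumerate}
\end{definition}

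The proof of part (2) below uses the argument of \cite[Lemma 3.8]{CS21}.

\begin{proposition}\label{pairs}
Let $(\cF_W,D)$ be a toric foliated pair with $D\geq0$ on a $\bQ$-factorial toric variety $X=X_\Sigma$.
\begin{enumerate}
\item If $L\geq0$, then the pair is log canonical. The converse holds if $X$ is complete and $n\geq2$.
\item The pair is F-dlt if and only if $L\geq0$ and $\cF_W$ is non-dicritical.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), the first assertion follows from \eqref{disc}. If $X$ is complete and $L$ has a negative coefficient, then $\psi_L<0$ on a non-empty open cone. When $n\geq2$, this cone contains a primitive vector $v$ lying on no ray of $\Sigma$. Then $E_v$ is exceptional and has negative log discrepancy.

For (2), note that Definition~\ref{fdlt}(1) is equivalent to $L\geq0$. If $\cF_W$ is non-dicritical, then the identity of $X$ satisfies Definition~\ref{fdlt}(2) by Theorem~\ref{toroidal}.

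Conversely, suppose that the pair is F-dlt, with $\pi\colon Y\to X$ as in the definition, and that $\cF_W$ is dicritical. By Theorem~\ref{toric}, there are a cone $\sigma\nsubseteq W$ and a lattice point $v=\sum_{\rho\subseteq\sigma}a_\rho v_\rho\in W$ with all $a_\rho\in\bQ_{>0}$. Delete the terms with $\rho\subseteq W$, pass to the corresponding face of the simplicial cone $\sigma$, and rescale. We may then assume that $v$ is primitive and that no ray of $\sigma$ lies in $W$. Since $0\leq L\leq\Xi^{\noninv}$, we get $\psi_L(v)=0$.

Consider the divisor
\[
G=K_\cG+\Xi_Y^{\noninv}-\pi^*(K_{\cF_W}+D).
\]
It is supported on $\Xi_Y$, and a component $F$ of $\Xi_Y$ has coefficient $A(F,\cF_W,D)$ in $G$. Hence $G\geq0$ and $\on{Exc}(\pi)\subseteq\on{Supp}G$. By \eqref{disc} and Lemma~\ref{logforms},
\[
0=A(E_v,\cF_W,D)=A(E_v,\cG,\Xi_Y^{\noninv})+\on{ord}_{E_v}G\geq\on{ord}_{E_v}G .
\]
So the center of $E_v$ on $Y$ is not contained in $\on{Exc}(\pi)$. Thus $\pi$ identifies $Y\setminus\on{Exc}(\pi)$ with an open subset of $X$ that meets $O_\sigma$. On this open set, the foliation is non-dicritical by Theorem~\ref{toroidal} and dicritical by Theorem~\ref{toric}, a contradiction.
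\end{proof}

\section{Toric foliated minimal model program}\label{sec:mmp}

\subsection{Preliminaries}
We recall the facts from toric Mori theory that we need (\cite{Rei83}, \cite[Chapter 14]{Mat02}, \cite[Sections 15.4 and 15.5]{CLS11}; see also \cite[Remark 2.8]{FS24}). Let $X_\Sigma$ be projective and $\bQ$-factorial, and let $R$ be an extremal ray of $\overline{\on{NE}}(X_\Sigma)$.
\begin{itemize}
\item There is a toric morphism $\phi_R\colon X_\Sigma\to X_{\Sigma_0}$ with connected fibers and projective target that contracts exactly the curves with class in $R$. It is given by a surjection of lattices $p\colon N\to N_0$. A divisor that is positive on $R$ is $\phi_R$-ample.
\item If $\phi_R$ is divisorial or of fiber type, then $X_{\Sigma_0}$ is $\bQ$-factorial. If $\phi_R$ is small, then it has a toric flip $X_{\Sigma^+}\to X_{\Sigma_0}$, with $X_{\Sigma^+}$ projective and $\bQ$-factorial.
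\item For any $\bR$-divisor, every sequence of such steps along negative rays is finite. It ends when the divisor becomes nef or with a contraction of fiber type.
\end{itemize}

\begin{remark}
A complete $\bQ$-factorial toric variety that has an extremal ray is projective. Indeed, $\overline{\on{NE}}$ then contains no line, and it is generated by the finitely many classes of torus invariant curves, all of which are non-zero. So some divisor is positive on all these curves, and it is ample by the toric Kleiman criterion \cite[Section 6.3]{CLS11}. Thus the facts above apply to a complete variety whenever the program has a step to perform.
\end{remark}

\subsection{Contractions}
The next proposition requires neither extremality nor $\bQ$-factoriality.

\begin{proposition}\label{descent}
Let $\phi\colon X_\Sigma\to X_{\Sigma_0}$ be a morphism of complete toric varieties given by a surjection $p\colon N\to N_0$, and put $W_0=p(W)$. Suppose that some effective Cartier divisor $H$ supported on $\bigcup_{\rho\subseteq W}D_\rho$ is $\phi$-ample. If $\cF_W$ is non-dicritical, then $\ker p\subseteq W$ and $\cF_{W_0}$ is non-dicritical.
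\end{proposition}

\begin{proof}
Let $\tau_0\in\Sigma_0$ and $\tau=p^{-1}(\tau_0)\subseteq N_\bR$. Since $\phi$ is proper, the convex cone $\tau$ is a union of cones of $\Sigma$. So it is generated by the rays of $\Sigma$ that it contains.

\begin{claim}
If there is a vector $v\in\Relint(\tau)\cap W\cap N$, then $\tau\subseteq W$.
\end{claim}

\noindent\emph{Proof of Claim.}
Write $v=\sum_{\rho\subseteq\tau}a_\rho v_\rho$ with all $a_\rho\in\bQ_{>0}$. Let $I$ be the set of those $\rho\subseteq\tau$ that are not contained in $W$. Then $u=\sum_{\rho\in I}a_\rho v_\rho$ is a rational point of $\tau\cap W$.

Let $\widetilde\tau$ be the preimage of a maximal cone of $\Sigma_0$ containing $\tau_0$. Choose an $n$-dimensional cone $\sigma\in\Sigma$ with $u\in\sigma\subseteq\widetilde\tau$, and let $\ell$ be the linear function equal to $\psi_H$ on $\sigma$. Since $H$ is $\phi$-ample, $\psi_H$ is strictly convex on $\widetilde\tau$ \cite[Section 7.2]{CLS11}. That is, $\ell\leq\psi_H$ on $\widetilde\tau$, with equality only on $\sigma$. Therefore
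\[
0\leq\psi_H(u)=\ell(u)=\sum_{\rho\in I}a_\rho\,\ell(v_\rho)\leq\sum_{\rho\in I}a_\rho\,\psi_H(v_\rho)=0 .
\]
Equality forces $v_\rho\in\sigma$ for all $\rho\in I$. These vectors then lie in the smallest face of $\sigma$ containing $u$. By Theorem~\ref{toric}, that face satisfies $(\dagger)$, so it is contained in $W$. Hence $I=\emptyset$. \hfill$\blacksquare$

\medskip
For $\tau_0=\{0\}$ and $v=0$, the claim gives $\ker p\subseteq W$, so $W=p^{-1}(W_0)$. For any $\tau_0$, a point of $\Relint(\tau_0)\cap W_0\cap N_0$ now lifts to a point of $\Relint(\tau)\cap W\cap N$, and the claim gives $\tau_0\subseteq W_0$. By Theorem~\ref{toric}, $\cF_{W_0}$ is non-dicritical.
\end{proof}

\subsection{Steps of the program}
Given an extremal ray $R$, let $X'=X_{\Sigma^+}$ if $\phi_R$ is small, and $X'=X_{\Sigma_0}$ otherwise. Let $\cF'$ be the toric foliation on $X'$ given by $p(W)$. For $D=\sum d_\rho D_\rho$, put $D'=\sum d_\rho D'_\rho$, where the sum is over those $\rho$ for which the image $D'_\rho$ of $D_\rho$ in $X'$ is a divisor.

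\begin{theorem}\label{mmp}
Let $X_\Sigma$ be complete and $\bQ$-factorial. Suppose that the toric foliated pair $(\cF_W,D)$ is log canonical, that $D\geq0$, and that $R$ is a $(K_{\cF_W}+D)$-negative extremal ray.
\begin{enumerate}
\item If $\phi_R$ is birational, then $(\cF',D')$ is log canonical.
\item If $\cF_W$ is non-dicritical, then so are $\cF'$ and the foliation $\cF_{p(W)}$ on $X_{\Sigma_0}$. In this case $\cF_W=\phi_R^{-1}\cF_{p(W)}$, so the fibers of $\phi_R$ that meet the torus are tangent to $\cF_W$.
\item If $(\cF_W,D)$ is F-dlt, then so is $(\cF',D')$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $n=1$, then negativity forces $W=N_\bC$, and $X'$ is a point. So assume $n\geq2$. By Proposition~\ref{pairs}(1), we have $0\leq L\leq\sum_{\rho\subseteq W}D_\rho$.

For (2), since $L\cdot R>0$, there is a ray $\rho\subseteq W$ with $D_\rho\cdot R>0$. Proposition~\ref{descent}, with $H$ a Cartier multiple of $D_\rho$, gives the assertions about $\cF_{p(W)}$. In the case of a flip, the center of a divisor on $X_{\Sigma^+}$ maps onto its center on $X_{\Sigma_0}$, so $\cF'$ is non-dicritical as well.

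For (1) and (3), by (2) and Proposition~\ref{pairs} it suffices to show that the coefficient of each $D'_\rho$ in $D'$ is at most $\iota(D'_\rho)$. We have $D'_\rho=D_{p(\rho)}$, and $\rho\subseteq W$ implies $p(\rho)\subseteq p(W)$. Hence $d_\rho\leq\iota(D_\rho)\leq\iota(D'_\rho)$.

It remains to see that the divisors $D'_\rho$ are distinct. This is clear if $\phi_R$ is birational. Otherwise $D_\rho$ misses a general fiber, so $D_\rho\cdot R=0$. As the fibers are connected, $D_\rho$ then contains every fiber that it meets. So $D_\rho=\phi_R^{-1}(D'_\rho)$ is determined by $D'_\rho$.
\end{proof}

\end{document}
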